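\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{times,mathtools,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_{>0}}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\val}{\langle}{\rangle}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Floor division with a prescribed set of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przybocki recently axiomatized the identities of the natural numbers with addition and floor division by every positive integer. We do the same for an arbitrary set of divisors and find a dichotomy reminiscent of Cobham's theorem. A weakened form of his axioms, restricted to the given divisors, is complete if and only if two of the divisors are multiplicatively independent. Otherwise, one further identity suffices. In particular, every finite set of divisors has a finite axiomatization. When multiplication is added, we give axioms that are complete up to additive cancellation, and we prove that no set of identities in boundedly many variables is complete.
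\end{abstract}

\noindent\textbf{Keywords:} axiomatization, floor division, multiplicative independence, finite basis problem

\section{Introduction}

Halving a whole number and rounding down obeys some familiar rules:
\[
    \floor*{\frac{0}{2}} = \floor*{\frac{1}{2}} = 0, \qquad
    \floor*{\frac{x+2y}{2}} = \floor*{\frac{x}{2}} + y, \qquad
    \floor*{\frac{x}{2}} + \floor*{\frac{x+1}{2}} = x.
\]
Do these rules explain every identity between addition and halving? What if we may divide by both $2$ and $3$, or by both $6$ and $10$?

Przybocki~\cite{przybocki} settled the case in which every divisor is available. He showed that all identities then follow from the commutative monoid axioms, the schemata A1--A3 below, and
\begin{equation*} \tag{A4}
    \floor*{\frac{\floor*{x/d_1}}{d_2}} \approx \floor*{\frac{x}{d_1 d_2}}.
\end{equation*}
His derivations pass from a divisor $d$ to $d+1, d+2, \dots$, so they do not stay within a prescribed set of divisors. Our main result treats every such set, apart from the trivial subsets of $\{1\}$.

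\begin{theorem} \label{thm-main}
    Let $D \subseteq \Zp$, and fix any $b \in D$ with $b \ge 2$. Let $\Sigma$ consist of the commutative monoid axioms and the following identities for $d \in D$:
    \begin{align*}
        \tag{A1} \floor*{\frac{n}{d}} &\approx 0 \qquad (0 \le n < d) \\
        \tag{A2} \floor*{\frac{x}{d}} + y &\approx \floor*{\frac{x + dy}{d}} \\
        \tag{A3} x &\approx \sum_{k=0}^{d-1} \floor*{\frac{x+k}{d}} \\
        \tag{A4$'$} \floor*{\frac{\floor*{x/d}}{b}} &\approx \floor*{\frac{\floor*{x/b}}{d}}.
    \end{align*}
    \begin{enumerate}[label=(\roman*), itemsep=0pt]
        \item The set $\Sigma$ axiomatizes the equational theory of $(\N,0,1,+) \cup (\floor{\bullet/d} : d \in D)$ if and only if $D$ contains two multiplicatively independent numbers.
        \item For every $D$, this theory is axiomatized by $\Sigma$ and the single identity
        \begin{equation*} \tag{A5}
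            \floor*{\frac{\floor*{\frac{x_0 + \dots + x_b}{b}} + (b-1) \sum_{i=0}^{b} \floor*{\frac{x_i}{b}}}{b}} \approx \sum_{i=0}^{b} \floor*{\frac{x_i}{b}}.
        \end{equation*}
        In particular, it is finitely axiomatizable whenever $D$ is finite.
    \end{enumerate}
\end{theorem}

Since A4 implies A4$'$, the case $D = \Zp$ contains the main theorem of~\cite{przybocki}, which our proof does not use. Even in that case we learn something new: A4 can be replaced by the statement that each floor division commutes with halving.

The axioms in $\Sigma$ are clearly sound. Axiom A5 says that adding $b+1$ digits in base $b$ produces a one-digit carry, which is true because $(b+1)(b-1) < b^2$. For $b = 2$, it reads
\begin{equation} \label{eq-example}
    \floor*{\frac{\floor*{\frac{x+y+z}{2}} + \floor*{\frac{x}{2}} + \floor*{\frac{y}{2}} + \floor*{\frac{z}{2}}}{2}} = \floor*{\frac{x}{2}} + \floor*{\frac{y}{2}} + \floor*{\frac{z}{2}}.
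\end{equation}
Although \eqref{eq-example} mentions only halving, it cannot be derived from A1--A4 using only powers of $2$ as divisors (Proposition~\ref{prop-model}). It does follow from $\Sigma$ once we allow any one divisor that is not a power of $2$.

To prove completeness, we first reduce to models that are groups (Section~\ref{sec-groups}). We then show that either A5 or a pair of independent divisors forces such a group to carry a partial order (Section~\ref{sec-order}), and that the order forces every valid identity to hold (Section~\ref{sec-complete}). The method also applies when multiplication is present, except for the reduction to groups. In Appendix~\ref{sec-mult}, we show that this exception is unavoidable.

\begin{theorem} \label{thm-mult}
    With $D$ and $b$ as above, let $\mathcal{M} = (\N,0,1,+,\times) \cup (\floor{\bullet/d} : d \in D)$.
    \begin{enumerate}[label=(\roman*), itemsep=0pt]
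        \item An identity $s \approx t$ holds in $\mathcal{M}$ if and only if, for some term $w$, the identity $s + w \approx t + w$ follows from the commutative semiring axioms, $\Sigma$, A5, and
        \begin{equation*} \tag{A6}
            u_1 \times (u_0 + u_2) \approx u_1 \times u_1 + u_0 \times u_2, \qquad \text{where } u_i = \floor*{\frac{x+i}{b}}.
        \end{equation*}
        \item There is no $n$ for which the identities of $\mathcal{M}$ in at most $n$ variables axiomatize its equational theory.
    \end{enumerate}
\end{theorem}

\subsection{Related work}

The closest work is~\cite{przybocki}, from which we take A1--A3 and much of our terminology. The proof there produces a normal form, which ours does not. Axiom A3 goes back to Hermite~\cite{hermite}. It is also a basic tool of Holroyd, Levine, and Winkler~\cite{gates}, who determined which functions are represented by terms when $D = \Zp$.

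Cobham~\cite{cobham} proved that a set of natural numbers recognized by finite automata in two multiplicatively independent bases is eventually periodic. In geometric versions of his theorem, a compact set that is self-similar in two such bases is a finite union of rational polyhedra~\cite{adamczewski-bell,chan-hare,charlier}. Our proof also studies a set that is self-similar in two bases, but this set lies in a module of arbitrary rank with no topology, so those results do not apply. We do borrow a standard ingredient of proofs of Cobham's theorem, namely that independent bases have powers whose ratio is close to $1$.

Two other steps adapt classical ideas. The end of the proof of Lemma~\ref{lem-cancel} is the separativity argument for commutative semigroups~\cite{hewitt-zuckerman}. Lemma~\ref{lem-partition} uses Riesz decomposition in the manner of the theory of Specker groups; see~\cite{specker}.

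Theorem~\ref{thm-mult}(ii) has precedents for other operations. Gurevi\v{c}~\cite{gurevic} showed that the identities of addition, multiplication, and exponentiation have no finite basis. Aceto, \'Esik, and Ing\'olfsd\'ottir~\cite{max-plus} showed that those of $(\N,0,+,\max)$ have no basis in boundedly many variables. Our example was suggested by the problem of connecting nonnegative tables with fixed margins by local moves~\cite{diaconis-sturmfels}.

\section{Preliminaries}

Here we fix notation and recall the facts about terms that we need.

\subsection{Notation}

Throughout, $D$ and $b$ are as in Theorem~\ref{thm-main}. Let $S$ be the set of finite products of elements of $D$, including the empty product $1$, and let $\Lambda = \{k/N \mid k \in \Z,\ N \in S\}$. We write $[m,n]$ for the set of integers from $m$ to $n$.

Integers $a_1, a_2 \ge 2$ are \emph{multiplicatively independent} if $\log a_1 / \log a_2$ is irrational. By unique factorization, $D$ contains no such pair exactly when its elements are all powers of a single integer.

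\subsection{Equational logic}

An identity \emph{follows} from a set $E$ of identities if it holds in every model of $E$. By Birkhoff's theorem~\cite{birkhoff,rewriting}, this happens exactly when its sides are joined by a finite chain of terms, each obtained from the last by replacing an instance of one side of an identity in $E$ by the corresponding instance of the other side. An identity is \emph{valid} if it holds in $\N$.

For $n \in \N$, the numeral $n$ and the term $nx$ stand for $n$-fold sums of $1$ and of $x$. In an abstract model, we write $q_d$ for the operation interpreting $\floor{\bullet/d}$. By A1 and A2, we have $q_d(dx) = x$.

\subsection{Linear floor terms}

A \emph{linear floor term} is a term built from variables, $0$, $1$, $+$, and $\floor{\bullet/d}$ for $d \in D$. All terms outside the appendix are of this kind. The \emph{weight} of an occurrence of a subterm is the reciprocal of the product of the denominators of the quotients enclosing it. The \emph{slope} $\partial_x t$ is the total weight of the occurrences of the variable $x$ in $t$. Let $N_t \in S$ be the product of all denominators in $t$, with multiplicity. If $N_t \mid N$, then A2 and induction on $t$ give
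\begin{equation} \label{eq-slope}
    t(\vec{x} + N\vec{y}) \approx t(\vec{x}) + \sum_i (N \partial_{x_i} t)\, y_i.
\end{equation}
So over $\N$, the nondecreasing function $t$ is the sum of $\sum_i (\partial_{x_i} t) x_i$ and a function that is periodic in each variable. In particular, the two sides of a valid identity have the same slopes and contain the same variables.

\section{Reduction to groups} \label{sec-groups}

In this section, we show that it is harmless to allow subtraction. We then extend the floor operation to fractions.

\subsection{Cancellation}

A model of A1--A3 need not be cancellative, but it is cancellative enough for our purposes.

\begin{lemma} \label{lem-cancel}
    Let $A$ be a commutative monoid satisfying A1--A3, and let $\vec{a} \in A^m$. Let $s,t,w$ be terms in $x_1,\dots,x_m$ such that every $x_i$ occurs in both $s$ and $t$. If $s(\vec{a}) + w(\vec{a}) = t(\vec{a}) + w(\vec{a})$, then $s(\vec{a}) = t(\vec{a})$.
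\end{lemma}
\begin{proof}
    Let $u = s(\vec{a})$, $v = t(\vec{a})$, and $I = \{c \in A \mid u + c = v + c\}$. Clearly $I + A \subseteq I$. If $c \in I$, then $nu + c = nv + c$ for all $n \in \N$, by replacing one copy of $u$ at a time. Taking $n = d \in D$ and applying $q_d$ shows that $q_d(c) \in I$.

    Write $c \sim c'$ if $c + y \in I \iff c' + y \in I$ for all $y \in A$. This equivalence relation respects addition. We claim that $q_d(c) \sim c$. If $c + y \in I$, then $q_d(c) + y = q_d(c + dy) \in I$. The converse holds because $q_d(c)$ is a summand of $c$ by A3. In particular, $1 \sim q_b(1) = 0$ and $bc \sim c$. Since $I + A \subseteq I$ and $b \ge 2$, the latter gives $2c \sim c$.

    By induction, the value of any term at $\vec{a}$ is therefore equivalent to the sum of those $a_i$ for which $x_i$ occurs in the term. From $w(\vec{a}) \in I$, we get $a_1 + \dots + a_m \in I$, and so $u, v \in I$. Using first $u \in I$ and then $v \in I$, we have
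    \[
        bu = (b-1)v + u = bv.
    \]
    Applying $q_b$ gives $u = v$.
\end{proof}

\begin{proposition} \label{prop-groups}
    Let $E$ be a set of valid identities containing the commutative monoid axioms and A1--A3. A valid identity follows from $E$ if it holds in every model of $E$ that is a group under addition.
\end{proposition}
\begin{proof}
    Let $s \approx t$ be such an identity, and let $\vec{a}$ assign values to its variables in a model $A$ of $E$. We may assume that $\vec{a}$ generates $A$. Let $\iota : A \to G$ be the map to the group of differences, so that $\iota(x) = \iota(y)$ exactly when $x + c = y + c$ for some $c \in A$.

    For $d \in D$, every element of $G$ has the form $\iota(x) - d\iota(y)$, and we define
    \[
        q_d(\iota(x) - d\iota(y)) = \iota(q_d(x)) - \iota(y).
    \]
    This is well defined: if $x + dy' + c = x' + dy + c$, then adding $(d-1)c$ and applying $q_d$ gives $q_d(x) + y' + c = q_d(x') + y + c$. By construction, $\iota$ is a homomorphism and $G$ satisfies A2, hence \eqref{eq-slope}. For any $N \in S$, every tuple in $G$ has the form $\iota(\vec{x}) + N\vec{y}$ with $\vec{y}$ in $G$. The two sides of each identity in $E$ have equal slopes, so \eqref{eq-slope} shows that $G$ satisfies $E$.

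    Hence $\iota(s(\vec{a})) = \iota(t(\vec{a}))$, and Lemma~\ref{lem-cancel} gives $s(\vec{a}) = t(\vec{a})$.
\end{proof}

\subsection{Floor groups}

\begin{definition}
    A \emph{floor group} over $D$ is an abelian group $G$ with an element $1$ and pairwise commuting maps $q_d : G \to G$, for $d \in D$, that satisfy A1--A3.
\end{definition}

\begin{lemma} \label{lem-compose}
    In a floor group, the map $q_N = q_{d_1} \circ \dots \circ q_{d_r}$, where $d_i \in D$, depends only on $N = d_1 \cdots d_r$ and satisfies A1--A3 with divisor $N$.
\end{lemma}
\begin{proof}
    Suppose $p$ and $p'$ satisfy A1--A3 with divisors $M$ and $M'$. Then $p \circ p'$ clearly satisfies A1 and A2 with divisor $MM'$, and it satisfies A3 because
    \[
        \sum_{j=0}^{M'-1} \sum_{i=0}^{M-1} p(p'(x + j + M'i)) = \sum_{j=0}^{M'-1} \sum_{i=0}^{M-1} p(p'(x+j) + i) = \sum_{j=0}^{M'-1} p'(x+j) = x.
    \]
    If $p$ and $p'$ are two composites for the same $N$, then they commute, so $p(x) = p(p'(Nx)) = p'(p(Nx)) = p'(x)$.
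\end{proof}

Let $G$ be a floor group. Multiplication by each $N \in S$ is injective, so $G$ embeds in the $\Lambda$-module of fractions $V = \{x/N \mid x \in G,\ N \in S\}$. For $\theta \in \Lambda$, we also write $\theta$ for the element $\theta 1 \in V$. Since $q_{MN}(Mx) = q_N(x)$, we can define
\[
    \phi : V \to G, \qquad \phi(x/N) = q_N(x).
\]
Put
\[
    T = \{v \in V \mid \phi(v) = 0\}, \qquad C = \bigcup_{N \in S} NT.
\]
When $G = \Z$, these are the usual floor function, the half-open unit interval, and the nonnegative half-line in $\Lambda$. In general, for $v \in V$, $x \in G$, $\theta \in \Lambda$, $N \in S$, and $\tau \in T$, we have
\begin{align*}
    \tag{F1} \phi(\theta) &= \floor{\theta}, \qquad \phi(v + x) = \phi(v) + x, \\
    \tag{F2} \phi(v/N) &= q_N(\phi(v)), \\
    \tag{F3} \phi(Nv) &= \textstyle\sum_{k=0}^{N-1} \phi(v + k/N), \\
    \tag{F4} \phi((x + \tau)/N) &= q_N(x).
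\end{align*}
Here F1 and F2 come from Lemma~\ref{lem-compose}, and together they imply F4. They also turn A3 for the element $\phi(Nv)$ into F3. By F2, we have $T/N \subseteq T$ and
\begin{equation} \label{eq-cone}
    v \in C \iff Nv \in C \iff \phi(v) \in C.
\end{equation}

\section{Constructing an order} \label{sec-order}

\begin{definition}
    A floor group is \emph{ordered} if $C + C \subseteq C$ and $C \cap (-C) = \{0\}$.
\end{definition}

By \eqref{eq-cone}, it is enough to check both conditions on elements of $G$. We verify them first using A5 and then using two independent divisors.

\subsection{Powers of one base}

\begin{proposition} \label{prop-carry}
    If $D$ consists of powers of one integer, then every floor group over $D$ satisfying A5 is ordered.
\end{proposition}
\begin{proof}
    Every element of $S$ divides a power of $b$, so $V = \bigcup_k b^{-k}G$. We first show that the mean of any $\tau_1,\dots,\tau_b \in T \cap b^{-k}G$ lies in $T$, by induction on $k$. For $k = 0$, we have $T \cap G = \{0\}$. For $k > 0$, write $b\tau_i = x_i + \tau_i'$ with $x_i = \phi(b\tau_i)$. Then $q_b(x_i) = 0$ by F2, and $\tau_i' \in T \cap b^{-(k-1)}G$. By induction, $\sum_i \tau_i' \in bT$, so in the same way $\sum_i \tau_i' = x_0 + \tau$ with $q_b(x_0) = 0$ and $\tau \in T$. By F4 and A5,
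    \[
        \phi\left(\frac{\tau_1 + \dots + \tau_b}{b}\right) = \phi\left(\frac{x_0 + \dots + x_b + \tau}{b^2}\right) = q_b(q_b(x_0 + \dots + x_b)) = 0.
    \]
    Iterating, $T$ is closed under means of $b^k$ elements, and hence under convex combinations with coefficients in $\Lambda$. Given $v, w \in C$, choose $N \in S$ with $v/N, w/N \in T$. Since $0 \in T$, we get $(v+w)/(bN) \in T$, so $v + w \in C$.

    Now suppose $x, -x \in G \cap C$. Choose $N \in S$ with $\pm x/N \in T$, and let $\varepsilon = 1/N$. We show that $q_N(x+k) = 0$ for all $k \in [0,N-1]$, which gives $x = 0$ by A3. This holds for $k = 0$. If it holds for some $k \le N-2$, then by F4 and F1, the set $T$ contains
    \[
        \tau = \frac{x + k + 1 - \varepsilon}{N} \qquad \text{and} \qquad \tau' = \frac{k + 2 - \varepsilon}{N}.
    \]
    It therefore contains $(1-\varepsilon)\tau + \varepsilon\tau' = (x + k + 1 - \varepsilon x)/N$. Since $-\varepsilon x \in T$, F4 gives $q_N(x+k+1) = 0$.
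\end{proof}

\subsection{The key lemma}

For the rest of this section, suppose that $D$ contains multiplicatively independent numbers $a_1$ and $a_2$, and let $G$ be a floor group over $D$. Independence enters only through the following arithmetic facts.

\begin{lemma} \label{lem-arith}
    Let $c > 1$ be real.
    \begin{enumerate}[label=(\roman*), itemsep=0pt]
        \item There are $M, N \in S$ with $M < N < cM$.
        \item There are $K, M, N \in S$ with $\gcd(M,N) \mid K$ and $cK \le M \le N$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Part (i) holds because $\Z \log a_1 + \Z \log a_2$ is dense in the reals.

    For (ii), let $v_p$ denote the exponent of a prime $p \mid a_1a_2$, and put $\alpha_p = v_p(a_1)/\log a_1$ and $\beta_p = v_p(a_2)/\log a_2$. Independence gives $\alpha_p \ne \beta_p$. So there is an $\eta$ with $0 < \eta < 1/2$ such that $\min(\alpha_p,\beta_p) < \eta(\alpha_p + \beta_p)$ for all $p \mid a_1a_2$. Let
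    \[
        M = a_1^{\floor{X/\log a_1}}, \qquad N = a_2^{\floor{X/\log a_2}}, \qquad K = a_1^{\floor{\eta X/\log a_1}} a_2^{\floor{\eta X/\log a_2}}.
    \]
    As $X \to \infty$, we have
    \[
        v_p(\gcd(M,N)) = \min(\alpha_p,\beta_p)X + O(1), \qquad v_p(K) = \eta(\alpha_p + \beta_p)X + O(1).
    \]
    Also, $\log M$ and $\log N$ are $X + O(1)$, while $\log K = 2\eta X + O(1)$. Take $X$ large, and swap $M$ and $N$ if necessary.
\end{proof}

The next lemma recovers a limited form of convexity without A5. The idea is that rounding to multiples of $1/N$ and then back to multiples of $1/M$ lets us move some residue classes while holding the others still.

\begin{lemma} \label{lem-key}
    Let $m \in S$ and $x \in G$ satisfy $q_m(x) = 0$. If $\lambda_1,\dots,\lambda_{m-1} \in \Lambda$ are nonnegative and have sum less than $1$, then
    \[
        \sum_{k=1}^{m-1} \lambda_k\, q_m(x+k) \in T.
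    \]
\end{lemma}
\begin{proof}
    Choose $L \in S$ such that every $L\lambda_k$ is an integer. Take $K, M, N$ from Lemma~\ref{lem-arith}(ii) with $c = 2mL$, and let
    \[
        n = mK, \qquad h = n/\gcd(M,N), \qquad P = M/\gcd(M,N).
    \]
    Then $2nL \le M \le N$, the integer $h$ is a multiple of $m$, and $q_n(x) = 0$. For $j \in [0,n-1]$, let
    \[
        e_j = q_n(x+n-j) - q_n(x+n-j-1).
    \]
    These elements sum to $1$. (When $G = \Z$, the element $e_j$ indicates whether $x = j$.) For a vector $v = (v_0,\dots,v_{n-1}) \in \Lambda^n$, write $\val{v} = \sum_j v_je_j$. Call $v$ \emph{good} if
    \[
        \phi(\val{v} + \theta) = \val{\floor{v + \theta}} \qquad \text{for all } \theta \in \Lambda,
    \]
    where operations on vectors act coordinatewise.

    \medskip\noindent\emph{Step 1.} We show that the vector $(j/n)_j$ is good. For $k \in [0,n-1]$, telescoping gives
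    \[
        q_n(x+k) = \sum_{j=n-k}^{n-1} e_j = \sum_{j=0}^{n-1} \floor*{\frac{j+k}{n}} e_j.
    \]
    Summing over $k$ and using A3, we obtain $x = \sum_j je_j$. The two outer expressions both increase by $1$ when $k$ increases by $n$, so they agree for all $k \in \Z$. By F1 and F2,
    \[
        \phi(x/n + \theta) = q_n(x + \floor{n\theta}) = \sum_j \floor{j/n + \theta}\, e_j,
    \]
    as required.

    \medskip\noindent\emph{Step 2.} Let $v$ be good, $\theta_0 \in \Lambda$, and $R \in S$. We show that $v + \theta_0$, $Rv$, and the \emph{$R$-rounding} $w = \floor{Rv}/R$ are all good. The first is good because $\val{v + \theta_0} = \val{v} + \theta_0$. For the second, F3 and Hermite's identity give
    \[
        \phi(\val{Rv} + \theta) = \sum_{k=0}^{R-1} \phi\left(\val{v} + \frac{\theta + k}{R}\right) = \sum_{k=0}^{R-1} \val*{\floor*{v + \frac{\theta + k}{R}}} = \val{\floor{Rv + \theta}}.
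    \]
    For the third, let $k = \floor{R\theta}$. Then
    \begin{align*}
        \phi(\val{w} + \theta) &= q_R(\val{\floor{Rv}} + k) && \text{by F1 and F2} \\
        &= q_R(\phi(\val{Rv} + k)) && \text{since $Rv$ is good} \\
        &= \phi(\val{v} + k/R) && \text{by F2} \\
        &= \val{\floor{v + k/R}} && \text{since $v$ is good}.
    \end{align*}
    Finally, $\floor{v + k/R}$ and $\floor{w + \theta}$ both equal $\floor{(\floor{Rv} + k)/R}$.

    \medskip\noindent\emph{Step 3.} Let $z \in \Z^n$ and $a \in \Z$. To \emph{push $z$ at $a$} is to add $1$ to each coordinate congruent to $a$ modulo $P$. We show that pushing preserves the goodness of $z/M$. Since $M \le N$, every $r \in \Z$ satisfies
    \[
        \floor*{\frac{M\floor{Nr/M}}{N}} = \begin{cases} r & \text{if } P \mid r, \\ r - 1 & \text{otherwise.} \end{cases}
    \]
    So the push is carried out by subtracting $a/M$ from $z/M$, taking the $N$-rounding, taking the $M$-rounding, and adding $(a+1)/M$. Step 2 applies to each of these operations.

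    \medskip\noindent\emph{Step 4.} For $j \in \Z$, let
    \[
        f_j = \sum_{k=1}^{m-1} \lambda_k \left(\floor*{\frac{j+k}{m}} - \floor*{\frac{j}{m}}\right), \qquad z_j = \floor*{\frac{jM}{n}}, \qquad z_j' = \ceil*{\frac{(j + f_j)M}{n}}.
    \]
    The sequence $f_j$ has period $m$ and takes values in $\{0, 1/L, \dots, 1 - 1/L\}$. Since $M \ge 2nL$ and $m \mid h$, we have
    \[
        z_j \le z_j' < z_{j+1}, \qquad z_{j+h} = z_j + P, \qquad z_{j+h}' = z_j' + P.
    \]
    Thus the intervals $J_j = [z_j, z_{j+1} - 1]$ partition $\Z$, and $J_{j+h} = J_j + P$. Write $f$, $z$, and $z'$ for the vectors of entries indexed by $[0,n-1]$.

    The vector $z/M$ is good, being the $M$-rounding of $(j/n)_j$. For each $j \in [0,h-1]$ in turn, push at $z_j, z_j + 1, \dots, z_j' - 1$. As long as coordinate $i$ lies in $J_i$, these pushes can affect it only if $i \equiv j \pmod{h}$. In that case they carry it from $z_i$ to $z_i'$ without leaving $J_i$. Hence $z'/M$ is good.

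    We have $j + f_j \le nz_j'/M < j + f_j + 1/L$. Multiplying $z'/M$ by $n$ and taking the $L$-rounding therefore shows that $(j + f_j)_j$ is good. This gives $\phi(x + \val{f}) = \sum_j je_j = x$, so $\val{f} \in T$.

    It remains to identify $\val{f}$. The vector $(j/m)_j = K(j/n)_j$ is good, so $q_m(x+k) = \sum_j \floor{(j+k)/m}\, e_j$ for all $k$. Since $q_m(x) = 0$, we conclude that $\val{f} = \sum_k \lambda_k q_m(x+k)$.
\end{proof}

\subsection{Two independent bases}

\begin{proposition} \label{prop-indep}
    If $D$ contains two multiplicatively independent numbers, then every floor group over $D$ is ordered.
\end{proposition}
\begin{proof}
    Call $e \in G$ an \emph{edge} if $\lambda e \in T$ for all $\lambda \in \Lambda$ with $0 \le \lambda < 1$. Every edge lies in $C$. Let $x \in G \cap C$, and choose $m \in S$ with $q_m(x) = 0$. By A3, we have $x = \sum_{k=1}^{m-1} q_m(x+k)$. Lemma~\ref{lem-key} then shows that
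    \begin{equation} \label{eq-star}
        \text{$x$ is a sum of edges, and $\delta x \in T$ for all $\delta \in \Lambda$ with $0 \le \delta \le 1/m$.}
    \end{equation}

    To prove $C + C \subseteq C$, it is thus enough to show that $x + e \in C$ for every edge $e$. Since $\phi((x + me)/m) = e$, we have $x + me \in C$ by \eqref{eq-cone}. We now lower the coefficient of $e$ one unit at a time. Suppose $x + ke \in C$, where $k \ge 1$. By Lemma~\ref{lem-arith}(i), choose $M < N$ in $S$ with $\delta = N/M - 1$ so small that
    \[
        k\delta \le 1, \qquad \delta x \in T, \qquad (x + ke)/N \in T.
    \]
    This is possible by \eqref{eq-star}, applied to both $x$ and $x + ke$, because $1/N < \delta$. The number $\lambda = 1 - k(N-M)/N$ satisfies $0 \le \lambda < 1$, so $\lambda e \in T$. We also have
    \[
        \frac{x + (k-1)e + \lambda e}{M} = \frac{x + ke + \delta x}{N}.
    \]
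    Applying F4 to both sides gives $q_M(x + (k-1)e) = q_N(x + ke) = 0$. Hence $x + (k-1)e \in C$, and by descent $x + e \in C$.

    Finally, suppose $x, -x \in G \cap C$. Write $x$ as a sum of edges, and let $e$ be one of them. Adding the others to $-x$ shows that $-e \in C$, so $\phi(-e/N) = 0$ for some $N \in S$. Then $0 = \phi((1 - 1/N)e) = e + \phi(-e/N) = e$. Thus $x = 0$.
\end{proof}

\section{Order and completeness} \label{sec-complete}

We now show that ordered floor groups satisfy every valid identity, exhibit a floor group that violates A5, and deduce Theorem~\ref{thm-main}.

\subsection{Ordered floor groups}

Let $G$ be an ordered floor group, and write $v \le w$ if $w - v \in C$. This is a partial order on $V$ that respects addition and multiplication by nonnegative elements of $\Lambda$, and $0 \le 1$. Applying \eqref{eq-cone} to $v - y$ gives
\begin{equation} \label{eq-adjoint}
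    y \le v \iff y \le \phi(v) \qquad (y \in G,\ v \in V).
\end{equation}
Thus $\phi(v)$ is the greatest element of $G$ below $v$, and $\phi$ and each $q_N$ are monotone.

Call $e \in G$ a \emph{bit} if $0 \le e \le 1$. By A3,
\begin{equation} \label{eq-bits}
    x - Nq_N(x) = \sum_{k=1}^{N-1} \bigl(q_N(x+k) - q_N(x)\bigr),
\end{equation}
and every summand is a bit by monotonicity. It follows that
\begin{equation} \label{eq-digits}
    q_N(x) = 0 \iff 0 \le x \le N - 1,
\end{equation}
where the forward direction uses \eqref{eq-bits} and the backward direction uses monotonicity and A1.

A \emph{partition} is a finite list of bits $f_j$ with sum $1$. For any integers $r_j$, we have $0 \le \sum_j (r_j \bmod d) f_j \le d - 1$. So \eqref{eq-digits} and A2 give
\begin{equation} \label{eq-coordinatewise}
    q_d\Bigl(\sum_j r_jf_j\Bigr) = \sum_j \floor*{\frac{r_j}{d}} f_j.
\end{equation}

The next lemma lets us argue by cases on residues modulo $N$.

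\begin{lemma} \label{lem-partition}
    For every $\vec{x} \in G^m$ and $N \in S$, there are a partition $(f_j)$, vectors $\vec{r}_j \in \N^m$, and $\vec{y} \in G^m$ such that $\vec{x} = \sum_j \vec{r}_jf_j + N\vec{y}$.
\end{lemma}
\begin{proof}
    First, any two bits $e$ and $f$ have a greatest lower bound in $G$, namely
    \[
        e \wedge f = \phi(\lambda e + (1-\lambda)f), \qquad \text{where } \lambda = 1/b.
    \]
    Indeed, $e \wedge f \le \phi(e + 1 - \lambda) = e$ and $e \wedge f \le \phi(\lambda + f) = f$, while every common lower bound in $G$ is at most $e \wedge f$ by \eqref{eq-adjoint}. In particular, $e \wedge f$ is a bit.

    Next, suppose $e, f_1, \dots, f_n$ are bits with $e \le f_1 + \dots + f_n$, and let $e_1 = e \wedge f_1$. The element $e - (f_2 + \dots + f_n)$ is below both $e$ and $f_1$, so $0 \le e - e_1 \le f_2 + \dots + f_n$. By induction, $e = \sum_j e_j$ with $e_j \in G$ and $0 \le e_j \le f_j$. If $(f_j)$ is a partition, then splitting each $f_j$ into $e_j$ and $f_j - e_j$ gives a partition having $e$ and every $f_j$ among its subsums.

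    Starting from the partition $(1)$, we can therefore make any finitely many bits into subsums of one partition. Apply this to the bits in \eqref{eq-bits} for $x_1,\dots,x_m$, and take $y_i = q_N(x_i)$.
\end{proof}

\begin{proposition} \label{prop-valid}
    Every valid identity holds in every ordered floor group.
\end{proposition}
\begin{proof}
    Let $s \approx t$ be valid, and decompose $\vec{x} \in G^m$ as in Lemma~\ref{lem-partition} with $N = N_sN_t$. By \eqref{eq-slope} and repeated use of \eqref{eq-coordinatewise},
    \[
        t(\vec{x}) = \sum_j t(\vec{r}_j) f_j + \sum_i (N\partial_{x_i}t)\, y_i,
    \]
    and likewise for $s$. The two terms have the same slopes and the same values on $\N^m$, so $s(\vec{x}) = t(\vec{x})$.
\end{proof}

\subsection{A nonstandard model}

\begin{proposition} \label{prop-model}
    If $D$ consists of powers of an integer $c \ge 2$, then some floor group over $D$ violates A5. This group satisfies every instance of A4 whose divisors lie in $D$.
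\end{proposition}
\begin{proof}
    Define $\psi : \Z^3 \to \Z$ to be $1$ on triples congruent to $(1,0,0)$ modulo $c$, to be $-1$ on triples congruent to $(2,1,1)$, and to be $0$ elsewhere. Let $G = \Z^3 \times \Q$, with distinguished element $(1,1,1,0)$ and
    \[
        q_c(\vec{x}, z) = \left(\floor*{\frac{\vec{x}}{c}}, \frac{z + \psi(\vec{x})}{c}\right).
    \]
    Axiom A1 holds because $\psi(k,k,k) = 0$, A2 holds because $\psi$ is periodic, and A3 holds because $\sum_{k=0}^{c-1} \psi(\vec{x} + (k,k,k)) = 0$. By Lemma~\ref{lem-compose}, the iterates of $q_c$ make $G$ a floor group over $D$ satisfying A4.

    Take $x_0 = (1,0,0,-1)$, $x_1 = (0,1,0,0)$, $x_2 = (0,0,1,0)$, and $x_i = 0$ for $i > 2$. Then $q_c(x_i) = 0$, so $q_b(x_i) = 0$, for all $i$. The right side of A5 is $0$, but the left side is $q_b(q_b(1,1,1,-1)) = (0,0,0,-1/b^2)$.
\end{proof}

\subsection{Completeness}

The axioms $\Sigma$ only assert that each $q_d$ commutes with $q_b$. The order supplies the other commutation relations.

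\begin{proposition} \label{prop-ordered}
    Let $G$ be a model of $\Sigma$ that is a group under addition. If $G$ satisfies A5, or if $D$ contains two multiplicatively independent numbers, then $G$ is an ordered floor group over $D$.
\end{proposition}
\begin{proof}
    For each $d \in D$, keeping only $q_b$ and $q_d$ gives a floor group $G_d$ over $\{b,d\}$. If $D$ contains two independent numbers, then some $d \in D$ is independent of $b$, and $G_d$ satisfies A5 by Propositions~\ref{prop-indep} and~\ref{prop-valid}. So A5 holds in either case, and every $G_d$ is ordered by Proposition~\ref{prop-carry} or~\ref{prop-indep}.

    By \eqref{eq-digits}, an element $x \in G$ is nonnegative in $G_d$ exactly when $q_{b^k}(x) = 0$ for some $k$. The order on $G$ is therefore the same for all $d$. By \eqref{eq-adjoint}, we have $y \le q_d(x)$ exactly when $dy \le x$. Hence
    \[
        y \le q_d(q_{d'}(x)) \iff dd'y \le x \iff y \le q_{d'}(q_d(x))
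    \]
    for all $x, y \in G$, so $q_d$ and $q_{d'}$ commute. Thus $G$ is a floor group over $D$, and it is ordered by Proposition~\ref{prop-carry} or~\ref{prop-indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
    The axioms are valid. Propositions~\ref{prop-ordered}, \ref{prop-valid}, and~\ref{prop-groups} give part (ii) and the ``if'' direction of part (i). If $D$ has no two independent elements, then Proposition~\ref{prop-model} shows that the valid identity A5 does not follow from $\Sigma$.
\end{proof}

\begingroup
\footnotesize
\begin{thebibliography}{99}
\bibitem{przybocki} B. Przybocki. The logic of floor division. arXiv:2611.39319, 2026.
\bibitem{hermite} C. Hermite. Sur quelques cons\'equences arithm\'etiques des formules de la th\'eorie des fonctions elliptiques. \emph{Acta Math.} 5, 1884.
\bibitem{gates} A. E. Holroyd, L. Levine, and P. Winkler. Abelian logic gates. \emph{Combin. Probab. Comput.} 28, 2019.
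\bibitem{cobham} A. Cobham. On the base-dependence of sets of numbers recognizable by finite automata. \emph{Math. Systems Theory} 3, 1969.
\bibitem{adamczewski-bell} B. Adamczewski and J. Bell. An analogue of Cobham's theorem for fractals. \emph{Trans. Amer. Math. Soc.} 363, 2011.
\bibitem{chan-hare} D. H.-Y. Chan and K. G. Hare. A multi-dimensional analogue of Cobham's theorem for fractals. \emph{Proc. Amer. Math. Soc.} 142, 2014.
\bibitem{charlier} \'E. Charlier, J. Leroy, and M. Rigo. An analogue of Cobham's theorem for graph directed iterated function systems. \emph{Adv. Math.} 280, 2015.
\bibitem{hewitt-zuckerman} E. Hewitt and H. S. Zuckerman. The $\ell_1$-algebra of a commutative semigroup. \emph{Trans. Amer. Math. Soc.} 83, 1956.
\bibitem{specker} G. Bezhanishvili, P. J. Morandi, and B. Olberding. Specker algebras: a survey. arXiv:2001.08797, 2020.
\bibitem{gurevic} R. Gurevi\v{c}. Equational theory of positive numbers with exponentiation is not finitely axiomatizable. \emph{Ann. Pure Appl. Logic} 49, 1990.
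\bibitem{max-plus} L. Aceto, Z. \'Esik, and A. Ing\'olfsd\'ottir. The max-plus algebra of the natural numbers has no finite equational basis. \emph{Theoret. Comput. Sci.} 293, 2003.
\bibitem{diaconis-sturmfels} P. Diaconis and B. Sturmfels. Algebraic algorithms for sampling from conditional distributions. \emph{Ann. Statist.} 26, 1998.
\bibitem{birkhoff} G. Birkhoff. On the structure of abstract algebras. \emph{Proc. Cambridge Philos. Soc.} 31, 1935.
\bibitem{rewriting} F. Baader and T. Nipkow. \emph{Term Rewriting and All That}. Cambridge University Press, 1998.
\end{thebibliography}
\endgroup

\appendix

\section{Floor division with multiplication} \label{sec-mult}

Terms may now contain the symbol $\times$, and a \emph{product} means an occurrence of a subterm $u \times v$. The notation $nx$ still stands for a sum.

\subsection{Completeness up to cancellation}

In a ring, A6 can be written as
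\begin{equation} \label{eq-orth}
    \bigl(q_b(x+1) - q_b(x)\bigr)\bigl(q_b(x+2) - q_b(x+1)\bigr) = 0.
\end{equation}
It is valid because $b$ cannot divide both $x+1$ and $x+2$.

\begin{proof}[Proof of Theorem~\ref{thm-mult}(i)]
    The ``if'' direction holds because the axioms are valid and $\N$ is cancellative. Conversely, let $s \approx t$ be valid, let $A$ be the free model of the axioms on its variables, and let $G$ be the ring of differences of $A$. It suffices to show that $s \approx t$ holds in $G$.

    Extend each $q_d$ to $G$ as in the proof of Proposition~\ref{prop-groups}. Then $G$ satisfies $\Sigma$ and A5, so it is an ordered floor group by Proposition~\ref{prop-ordered}. It also satisfies \eqref{eq-orth}, whose left side depends only on $x$ modulo $bG$.

    We claim that $ef = 0$ whenever $e$ and $f$ occupy different positions in a partition. If $b \ge 3$, substitute $x = (b-1)e + (b-2)f$ in \eqref{eq-orth}; by \eqref{eq-coordinatewise}, the two factors are $e$ and $f$. If $b = 2$, substituting any bit $g$ gives $g(1-g) = 0$. Applying this to $e$, $f$, and $e+f$ gives $2ef = 0$, so $ef = 0$. Thus every partition consists of orthogonal idempotents.

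    Decompose $\vec{x} = \sum_j \vec{r}_jf_j + N\vec{y}$ as in Lemma~\ref{lem-partition}, with $N = N_sN_t$. We claim that for each subterm $u$ of $s$ or $t$, the function $\vec{n} \mapsto u(\vec{r}_j + N\vec{n})$ on $\N^m$ is an integer polynomial $P_{u,j}$ whose nonconstant coefficients are divisible by $N/N_u$, and that
    \[
        u(\vec{x}) = \sum_j P_{u,j}(\vec{y})\, f_j
    \]
    in $G$. This is clear for variables and constants, and it passes to sums and products. If $u = \floor{v/d}$, then $N_u = dN_v$, so $P_{v,j} = v(\vec{r}_j) + dQ_j$ for a polynomial $Q_j$ with coefficients divisible by $N/N_u$. By A2 and \eqref{eq-coordinatewise}, the claim holds with $P_{u,j} = \floor{v(\vec{r}_j)/d} + Q_j$.

    Since $s \approx t$ is valid, $P_{s,j} = P_{t,j}$ for every $j$. Hence $s(\vec{x}) = t(\vec{x})$.
\end{proof}

\subsection{An identity that needs many variables}

Fix $n \ge 1$, and let $k > 2n$ be a power of $b$. Floor division by $k$ abbreviates repeated floor division by $b$. We use variables $y, z, x_0, \dots, x_{k-1}$, with subscripts taken modulo $k$. For $j \in [0,k-1]$, let
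\[
    U_j = \floor*{\frac{z + x_j}{b}} + \floor*{\frac{x_{j+1}}{b}}, \qquad
    U_j' = \floor*{\frac{x_j}{b}} + \floor*{\frac{z + x_{j+1}}{b}}, \qquad
    Y_j = \floor*{\frac{y+j}{k}},
\]
and put $F = \sum_j U_j \times Y_j$ and $F' = \sum_j U_j' \times Y_j$.

We have $U_j - U_j' = \kappa_j - \kappa_{j+1}$, where $\kappa_j = \floor{(z + x_j)/b} - \floor{z/b} - \floor{x_j/b} \in \{0,1\}$. With $i = k - (y \bmod k)$, the value $Y_j - \floor{y/k}$ is $1$ for $j \ge i$ and $0$ otherwise. So $F - F'$ telescopes to $\kappa_i - \kappa_0 \in \{-1,0,1\}$. Since $k \ge 3$, the identity
\begin{equation} \label{eq-hard}
    F \approx \floor*{\frac{(k-1)F + F' + 1}{k}}
\end{equation}
is valid. We will show that it does not follow from the valid identities in at most $n$ variables.

An \emph{$n$-step} replaces one occurrence of $p(\sigma_1,\dots,\sigma_n)$ by $p'(\sigma_1,\dots,\sigma_n)$, where $p \approx p'$ is a valid identity in at most $n$ variables and the $\sigma_i$ are terms. A term is \emph{reduced} if both factors of each of its products contain a variable. Both sides of \eqref{eq-hard} are reduced. Induction on terms gives two facts. First, a reduced term containing a variable tends to infinity when all variables do. Second, if $w$ is reduced and $u$ is a subterm containing a variable, then for some $\varepsilon > 0$,
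\begin{equation} \label{eq-growth}
    w \ge \varepsilon u \quad \text{whenever all variables are sufficiently large.}
\end{equation}

\begin{lemma} \label{lem-reduced}
    If two reduced terms are joined by $n$-steps, then they are joined by $n$-steps that pass only through reduced terms.
\end{lemma}
\begin{proof}
    Given a term $w$, form the reduced term $\overline{w}$ by working upward from the leaves, replacing each variable-free subterm by its numeral and each product of a numeral $c$ and a term $u$ by the sum $cu$. If $w$ is already reduced, it is joined to $\overline{w}$ through reduced terms by variable-free identities. It remains to join $\overline{w}$ to $\overline{w'}$ when $w = \Gamma(p(\vec{\sigma}))$ and $w' = \Gamma(p'(\vec{\sigma}))$ differ by an $n$-step. Here we regard the hole of the context $\Gamma$ as a new variable.

    Let $\tau_i = \overline{\sigma_i}$. Substitute those $\tau_i$ that are numerals into $p \approx p'$ and simplify, obtaining a valid identity $p_0 \approx p_0'$. Our rules treat a simplified subterm that contains a variable just as they treat a variable. So $p(\vec{\sigma})$ and $p'(\vec{\sigma})$ simplify to $p_0(\vec{\tau})$ and $p_0'(\vec{\tau})$. These reduced terms represent the same function, so either they are the same numeral or both contain variables. In the first case, $\overline{w} = \overline{w'}$. In the second, $\overline{w} = \overline{\Gamma}(p_0(\vec{\tau}))$ and $\overline{w'} = \overline{\Gamma}(p_0'(\vec{\tau}))$, and we replace the occurrences one at a time.
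\end{proof}

Let $w$ be a reduced term representing the same function as $F$. By \eqref{eq-growth}, it has no variables other than those of $F$. If the two factors of a product in $w$ contain variables $\xi$ and $\xi'$, respectively, then \eqref{eq-growth} gives
\[
    \varepsilon \xi\xi' \le F \le y(z + x_0 + \dots + x_{k-1})
\]
for some $\varepsilon > 0$ whenever all variables are large. So exactly one of $\xi$ and $\xi'$ is $y$. It follows that in each product, one factor contains only the variable $y$ and the other omits $y$. In particular, products are never nested.

List the products in $w$, up to the order of their factors, as $u_\nu \times v_\nu$, where $v_\nu$ is the factor containing $y$. Let $\omega_\nu > 0$ be their weights. All $u_\nu$ and $v_\nu$ are linear floor terms. Treating the products as new variables in \eqref{eq-slope} shows that
\begin{equation} \label{eq-expand}
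    \sum_j U_jY_j = \sum_\nu \omega_\nu u_\nu v_\nu + (\text{a linear function}) + (\text{a bounded function}).
\end{equation}

If $v(y)$ is the sum of a linear and a periodic function, let $\pi_j(v)$ be the mean of $v(y+1) - v(y)$ over $y \equiv -j-1 \pmod{k}$. The linear functional $\pi_j$ vanishes on constants and is nonnegative on nondecreasing functions. Moreover, $\pi_j(Y_i)$ is $1$ if $i = j$ and $0$ otherwise, and $\sum_j \pi_j(v_\nu) = k\,\partial_yv_\nu > 0$. We attach to $w$ the functions
\[
    H_j = \sum_\nu \omega_\nu \pi_j(v_\nu)\, u_\nu - U_j \qquad (j \in [0,k-1]).
\]
Note that each $H_j + U_j$ is nondecreasing.

\begin{lemma} \label{lem-rigid}
    Each $u_\nu$ contains at most two of the variables $x_0,\dots,x_{k-1}$. If there is an $i$ such that no $H_j$ depends on $x_i$, then every $H_j$ is constant.
\end{lemma}
\begin{proof}
    Dividing \eqref{eq-expand} by $y$ and letting $y \to \infty$ shows that $\sum_j H_j$ is constant. Dividing instead by a variable $\xi \ne y$, letting $\xi \to \infty$, and applying $\pi_j$ gives
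    \[
        \partial_\xi U_j = \sum_\nu \omega_\nu \pi_j(v_\nu)\, \partial_\xi u_\nu.
    \]
    So $H_j$ has zero linear part and is periodic. Since all summands are nonnegative, any $u_\nu$ with $\pi_j(v_\nu) > 0$ contains no variables other than $z, x_j, x_{j+1}$. Every $\nu$ has such a $j$, which proves the first assertion. It also follows that $H_j$ depends only on $z, x_j, x_{j+1}$.

    Suppose that $H_j$ does not depend on $x_{j+1}$. Writing $\Delta_\xi$ for the forward difference in $\xi$, we have
    \[
        \Delta_z H_j = -\sum_{\ell \ne j} \Delta_z H_\ell \le \sum_{\ell \ne j} \Delta_z U_\ell.
    \]
    The left side depends only on $z$ and $x_j$. The right side vanishes if we choose each $x_\ell$ with $\ell \ne j$ so that $b \mid z + x_\ell$. Thus $H_j$ is nonincreasing and periodic in $z$, hence independent of $z$. Next, $\Delta_{x_j} H_j \ge -\Delta_{x_j} U_j$, and the right side vanishes if we choose $z$ so that $b \mid z + x_j$. Thus $H_j$ is nondecreasing and periodic in $x_j$, hence constant.

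    Only $H_{j-1}$ and $H_j$ can depend on $x_j$, and $\sum_\ell H_\ell$ is constant. So $H_{j-1}$ does not depend on $x_j$, and we can repeat the argument with $j-1$ in place of $j$. Starting at $j = i-1$ and going around the cycle proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mult}(ii)]
    For the left side of \eqref{eq-hard}, every $H_j$ is zero. For the right side, $H_j = (U_j' - U_j)/k$, which is not constant. By Lemma~\ref{lem-reduced}, it suffices to show that an $n$-step between reduced terms $w$ and $w'$ representing $F$ preserves the property that every $H_j$ is constant. Say the step replaces $p(\vec{\sigma})$ by $p'(\vec{\sigma})$, where $p$ and $p'$ are terms in $\xi_1,\dots,\xi_n$.

    If the step takes place within a factor of a product, then it changes neither the weights $\omega_\nu$ nor the functions represented by $u_\nu$ and $v_\nu$, so it leaves each $H_j$ unchanged. Otherwise, the products in $w$ and $w'$ are of three kinds.
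    \begin{enumerate}[label=(\alph*), itemsep=0pt]
        \item Products outside the replaced subterm contribute equally to $H_j$ before and after the step.
        \item Consider the products within copies of some $\sigma_i$. If there are any, then $\xi_i$ lies in no product of $p$ or $p'$, because products in $w$ and $w'$ are not nested. The total weight of $\xi_i$ in $p$ is then $\lim_{\xi_i \to \infty} p/\xi_i$, and likewise for $p'$. These limits agree, so these products also contribute equally before and after.
        \item The remaining products come from symbols $\times$ in $p$ or $p'$. Each $\sigma_i$ lying within one of them contains at most two of $x_0,\dots,x_{k-1}$, by Lemma~\ref{lem-rigid}. Together, these products therefore involve at most $2n < k$ of those variables.
    \end{enumerate}
    Hence there is a variable $x_\ell$ such that, for every $j$, the change in $H_j$ does not depend on $x_\ell$. If every $H_j$ is constant for $w$, then no $H_j$ depends on $x_\ell$ for $w'$. By Lemma~\ref{lem-rigid}, every $H_j$ is constant for $w'$.
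\end{proof}

\end{document}
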